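\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Blow-up for the inviscid Oldroyd-B model]{Blow-up and global regularity for the inviscid Oldroyd-B model with stress diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elgindi and Rousset proved global regularity for the two-dimensional inviscid Oldroyd-B model with stress diffusion, for large data when the bilinear term $Q$ is dropped and for small data when it is kept. We show that these two theorems cannot be merged: for every slip parameter $b\neq0$, some smooth compactly supported data blow up in finite time. These data are rotationally symmetric and their conformation tensor is not positive. We also prove that rotationally symmetric solutions of any size are global when the conformation tensor is positive, and when $b=0$.
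\end{abstract}

\maketitle

\section{Introduction}

This paper is about large solutions, in the plane $\R^2$, of the visco-elastic system
\begin{align}
\label{equ}&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+K\operatorname{div}\tau,\\
\label{eqtau}&\partial_t\tau+(u\cdot\nabla)\tau+\beta\tau-Q(\nabla u,\tau)=\mu\Delta\tau+\alpha Du,\\
\label{eqdiv}&\nabla\cdot u=0.
\end{align}
The unknowns are the velocity $u$, the pressure $p$ and the symmetric stress tensor $\tau$. With $(\nabla u)_{ij}=\partial_ju_i$, we write $Du$ and $\Omega$ for the symmetric and skew parts of $\nabla u$, and
$$Q(\nabla u,\tau)=\Omega\tau-\tau\Omega+b(Du\,\tau+\tau Du),\qquad b\in[-1,1].$$
The value $b=1$ gives the Oldroyd-B model proper, and $b=0$ the corotational model. For $\alpha>0$, the matrix $\Id+\frac{2b}{\alpha}\tau$ is called the conformation tensor.

What is known depends on where the dissipation is placed. When $\nu>0$ and $\mu>0$, Constantin and Kliegl \cite{CK} proved global regularity for positive conformation tensors. When $\nu>0$ and $\mu=0$, Lions and Masmoudi \cite{LM} constructed global weak solutions for $b=0$. Explicit blowing-up solutions of a related model with $\mu=0$ were found in \cite{ZGH}, but they have infinite energy.

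We are concerned with the case $\nu=0$, $\mu>0$. Elgindi and Rousset \cite{ER} proved two theorems for it. If $Q$ is replaced by $0$, all data in $H^k$, $k>2$, give global solutions. If $Q$ is kept and $\alpha,\beta>0$, the same is true for data that are small in a lower norm. Neither theorem puts a sign condition on $\tau_0$. The second one has been extended to dimension three \cite{EL}, to $\beta=0$ and fractional diffusion \cite{CWZZ}, and to critical spaces \cite{CLYY}. For $b=\alpha=0$, Deng, Luo and Yin \cite{DLY} allow data that are large in $H^k$ but small in other norms. Whether smallness can be removed when $Q\ne0$ is stated as an open problem in \cite{CLYY}.

\subsection{Main Results}
From now on $\nu=0$, $K>0$, $\mu>0$ and $\beta\geq0$. We write $H^\infty=\bigcap_kH^k$. We call $(u,\tau)$ \emph{radial} if $u(Ox)=Ou(x)$ and $\tau(Ox)=O\tau(x)O^t$ for every rotation $O$. Our first theorem answers the above question in the negative for every $b\neq0$.

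\begin{thm}\label{th1}
Let $0<|b|\le1$ and $\alpha\in\R$. For every $k>2$ and $\varepsilon>0$ there are radial data $(u_0,\tau_0)\in C_c^\infty(\R^2)$, with $\nabla\cdot u_0=0$, $\|u_0\|_{H^k}\le\varepsilon$ and $\tau_0$ a scalar function times $\Id$, for which the maximal $H^k$ solution of \eqref{equ}--\eqref{eqdiv} has lifespan $T^*\le\varepsilon$. Moreover,
$$\limsup_{t\to T^*}\|\tau(t)\|_{L^\infty}=+\infty.$$
\end{thm}

For these data, $\alpha\,\Id+2b\tau_0$ is negative definite on a disc. Our second theorem extends the large data theorem of \cite{ER} to the full system for radial flows. It shows that, in this class, both $b\neq0$ and the failure of positivity are necessary for blow-up.

\begin{thm}\label{th2}
Let $b\in[-1,1]$ and $\alpha>0$. Let $(u_0,\tau_0)\in H^\infty$ be radial, with $\nabla\cdot u_0=0$, and assume that $\alpha\,\Id+2b\tau_0(x)$ is positive definite for every $x$. Then \eqref{equ}--\eqref{eqdiv} has a unique global solution $(u,\tau)\in\mathcal C([0,+\infty),H^\infty)$ with these data.
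\end{thm}

There is no restriction on the size of the data, and for $b=0$ the positivity assumption is void.

\subsection*{Remark 1}
Two cases of the large data problem are not settled here: non-radial data with a positive conformation tensor, and non-radial data for $b=0$. Without symmetry, $Q$ puts a singular integral of the vorticity into the equation for the good unknown of \cite{ER}, and equations of that kind are ill-posed in $L^\infty$ \cite{EM}. Theorem \ref{th1} shows that for $b\ne0$ any proof of global regularity has to use the sign of the conformation tensor.

\subsection*{Remark 2}
We borrow several ideas. Our unknown $w$ is the radial form of the unknown $\Gamma$ of \cite{ER}. The growth of short waves when positivity fails is the classical Hadamard instability of visco-elastic models \cite{JS}; stress diffusion makes its rate finite, so that the system stays locally well-posed. Amplifying ever higher frequencies by the part of the solution already built is in the spirit of \cite{CM}. The antisymmetric structure used for $|b|<1$ is familiar from shear flows \cite{GS}. We also use the instantaneous blow-up mechanism of Baras and Goldstein \cite{BG}, Kaplan's eigenfunction method \cite{Ka}, and a variant of the free energy of Hu and Leli\`evre \cite{HL}.

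\medskip
Section \ref{secideas} outlines the arguments and Section \ref{secprelim} sets up the radial system. Theorems \ref{th1} and \ref{th2} are proved in Sections \ref{sec1} and \ref{sec2}.

\section{Main Ideas}\label{secideas}

For this outline take $\alpha=\beta=0$ and $K=\mu=1$. For a radial flow, let $\gamma$ be the shear rate and let $(m,d,s)$ be the trace part and the two traceless components of $-\tau$, normalized as in Section \ref{secprelim}. The transport terms drop out, and $w=\gamma+s$ solves an ordinary differential equation at each radius:
$$\partial_tw=Zw-Zs,\qquad Z=m-d.$$
Since $s$ is smoother than $w$, short waves are multiplied by about $\exp\int Z\,dt$. We put in $u_0$ a small lacunary series, which is smooth but contains some of every dyadic frequency at every radius. Then a bound $X$ on a \emph{weak} norm of the solution forces $\int Z\,dt$ to be at most a power of $\log X$.

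On the other hand, the quantity $h=\sqrt{m^2-b^2(d^2+s^2)}$ is unaffected by the shear and satisfies
$$\partial_th-\Delta h\geq\frac{4b^2(d^2+s^2)}{r^2h}.$$
Thus the stress stays in the cone where $h$ is defined. In this cone, $X$ is bounded by a \emph{power} of the integral of $m$.

If $|b|=1$, then $Z$ is positive and is produced by $m$ through the curvature of the streamlines. Hence the integral of $m$ is bounded by a power of its own logarithm a little later. For a large initial stress, this is possible only if the solution is short-lived.

If $|b|<1$, the shear can make $Z$ small. But then $d$ is comparable to $h$, and the inequality for $h$ contains a potential $c/r^2$. In dimension two every such potential is supercritical, and we reach the same conclusion near the origin.

When $\alpha>0$ the cone condition cannot hold at infinity, so we must also show that the singularity stays away from the region where it fails. Finally, for a positive conformation tensor the energy bounds the integral of $h$. The same inequality then becomes a scale-invariant space-time estimate, which gives Theorem \ref{th2}.

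\section{Preliminary Tools and Estimates}\label{secprelim}

The symbols $\lesssim$, $\approx$ and $O(1)$ hide harmless constants, and $B(R)$ is the disc of radius $R$ centered at $0$. Rescaling $t$, $u$ and $\tau$, we assume $K=\mu=1$.

Local well-posedness in $H^k$, $k>2$, is classical (see \cite{ER}), and so is the energy estimate
\begin{equation}\label{tame}
\frac d{dt}\|(u,\tau)\|_{H^k}^2\lesssim\big(1+\|u\|_{W^{1,\infty}}^2+\|\tau\|_{L^\infty}^2\big)\|(u,\tau)\|_{H^k}^2 .
\end{equation}
Hence for $H^\infty$ data the lifespan $T^*$ does not depend on $k$. By uniqueness, radial data give radial solutions.

\subsection{The radial system}
Fix a sign $\sigma$; we take $\sigma=-1$ in Section \ref{sec1} and $\sigma=1$ in Section \ref{sec2}. Set
$$E_1=e_\theta\otimes e_\theta-e_r\otimes e_r,\qquad E_2=e_r\otimes e_\theta+e_\theta\otimes e_r,\qquad J=e_\theta\otimes e_r-e_r\otimes e_\theta .$$
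A radial solution has the form $u=v\,e_\theta$, $\tau=a\,\Id+\sigma(dE_1+sE_2)$, where $v,a,d,s$ depend only on $(t,r)$. We define
$$\gamma=r\partial_r(v/r),\quad m=\sigma\Big(ba+\frac\alpha2\Big),\quad Z=m-d,\quad w=\gamma-\sigma s,\quad z=(d,s),\quad\kappa=\frac{\alpha\beta}2 .$$
Then $Du=\frac\gamma2E_2$, $\Omega=(\frac vr+\frac\gamma2)J$ and $u\cdot\nabla\tau=\frac vr[J,\tau]$. Since $[J,E_1]=-2E_2$, $[J,E_2]=2E_1$, $E_2^2=\Id$ and $E_1E_2+E_2E_1=0$, equation \eqref{eqtau} reads
\begin{equation}\label{heat}
\partial_t\tau-\Delta\tau+\beta\tau=\sigma\gamma\,(bs\,\Id+sE_1+ZE_2).
\end{equation}
With $\Delta_2=\Delta-4/r^2$, the system becomes
\begin{equation}\label{sys}
\begin{aligned}
\partial_tm&=\Delta m-\beta m+\sigma\kappa+b^2\gamma s, &\qquad \partial_tv&=\sigma r^{-2}\partial_r(r^2s),\\
\partial_td&=\Delta_2d-\beta d+\gamma s, & \partial_t\gamma&=\sigma\Delta_2s,\\
\partial_ts&=\Delta_2s-\beta s+\gamma Z, & \partial_tw&=-\sigma(Z\gamma-\beta s).
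\end{aligned}
\end{equation}
We record two consequences:
\begin{align}
\label{eqZ}\partial_tZ-\Delta Z&=-(1-b^2)\gamma s+4d/r^2-\beta Z+\sigma\kappa,\\
\label{eqv}\partial_t(v^2/2)&=\sigma\big(r^{-1}\partial_r(rvs)-\gamma s\big).
\end{align}

\begin{lemm}\label{lemcont}
If a radial $H^\infty$ solution has $T^*<\infty$, then $\|\tau\|_{L^\infty}$ and $\|\gamma\|_{L^2}$ are both unbounded on $[0,T^*)$.
\end{lemm}

\begin{proof}
If $\|\gamma\|_{L^2}$ is bounded, then so is $\|\tau\|_{L^\infty}$, by \eqref{heat}, the bound $\|e^{t\Delta}\|_{L^2\to L^\infty}\lesssim t^{-1/2}$ and the singular Gronwall lemma. So assume that $\tau$ is bounded. The equation for $w$ bounds $\gamma$, and then \eqref{heat} bounds $\nabla\tau$. Since $\tau(t,0)$ is a multiple of $\Id$, we get $|s|\lesssim r$, and hence $|\gamma|\lesssim r$ by the equation for $w$.

The $L^2$ estimate for $(w,\tau)$ gives $\gamma\in L^\infty_tL^2$ and $\tau\in L^2_tH^1$, so $u\in L^\infty_tL^2$. Now $v/r=-\int_r^\infty\gamma\,dr'/r'$ is bounded. Hence $\nabla u$ and $u$ are bounded, and \eqref{tame} contradicts the maximality of $T^*$.
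\end{proof}

\subsection{The invariant cone}
Let $b\ne0$. Wherever $m>|b||z|$ we set
$$h=\sqrt{m^2-b^2|z|^2},\qquad\D=|z|^2/h .$$
Writing ``$h\geq c$'' includes the condition $m>|b||z|$.

\begin{lemm}\label{lemh}
Where $h>0$, we have
\begin{gather}
\label{eqh}\partial_th-\Delta h+\beta h\geq\sigma\kappa\frac mh+\frac{4b^2\D}{r^2},\\
\label{alg}Z\geq\tfrac12(h-\D),\qquad h\le m\le\tfrac12(3h+\D).
\end{gather}
If $|b|=1$, then also $0<Z<2m$.
\end{lemm}

\begin{proof}
The function $h$ is concave in $(m,d,s)$. Therefore
$$h\,(\partial_t-\Delta)h\geq m(\partial_t-\Delta)m-b^2z\cdot(\partial_t-\Delta)z .$$
We insert \eqref{sys}. The terms containing $\gamma$ add up to $b^2\gamma s(m-d-Z)=0$, which leaves \eqref{eqh}. Next, \eqref{alg} follows from $h\le m\le h+|z|$ and $|z|\le\frac12(h+\D)$. If $|b|=1$, then $|d|<m$.
\end{proof}

We shall use the lower bound given by the Dirichlet heat kernel of a disc. Suppose that $g\geq0$ and $\partial_tg-\Delta g+Cg\geq F\geq0$ in $(t_0,t)\times B(2R)$, where $t-t_0\approx R^2\lesssim1$. Then for $|x|\le R$,
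\begin{equation}\label{lower}
g(t,x)\gtrsim R^{-2}\int_{B(R)}g(t_0)+R^{-2}\int_{t_0}^{(t_0+t)/2}\!\!\int_{B(R)}F .
\end{equation}

For $|b|<1$, the stress obeys estimates in which $\gamma$ does not appear.

\begin{lemm}\label{lemW}
Let $0<|b|<1$ and $W=(\sqrt{1-b^2}\,s,\ Z,\ m-b^2d)$. In a region where $h\geq c_0>0$, we have $|W|\approx m$ and
\begin{equation}\label{subW}
\partial_t|W|-\Delta|W|\le C_0(1+r^{-2})|W| .
\end{equation}
Let $R\le1$, $\mathcal A_R=\{R/2<r<2R\}$, $I_1=((t-R^2)^+,t)$ and $I_2=((t-2R^2)^+,t)$. If $h\geq c_0$ on $I_2\times B(4R)$, then
\begin{equation}\label{local}
R^2\|W\|_{L^\infty(I_1\times\mathcal A_R)}+R\|\nabla W\|_{L^2(I_1\times\mathcal A_R)}\lesssim R^{-2}\int_{I_2}\int_{B(4R)}m+R^2\|W(0)\|_{L^\infty}\mathbf 1_{t<2R^2}.
\end{equation}
\end{lemm}

\begin{proof}
The map $(m,d,s)\mapsto W$ is linear and invertible, so $|W|\approx m\geq c_0$. By \eqref{sys} and \eqref{eqZ},
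$$\partial_tW-\Delta W=\sqrt{1-b^2}\,\gamma\,(W_2,-W_1,0)+O\big((1+r^{-2})|W|\big).$$
The first term on the right is orthogonal to $W$. This gives \eqref{subW}, and also
$$(\partial_t-\Delta)|W|^2+2|\nabla W|^2\lesssim(1+r^{-2})|W|^2 .$$
After rescaling to $R=1$, the coefficients are bounded on $\{1/4<r<4\}$. Then \eqref{local} is the usual $L^1$ to $L^\infty$ estimate for nonnegative subsolutions (see \cite{Li}), followed by Caccioppoli's inequality.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec1}

In this section $\sigma=-1$, so that $w=\gamma+s$ and
\begin{equation}\label{eqw}
\partial_tw=Zw-(Z+\beta)s .
\end{equation}
The data depend on a large parameter $A$. Constants never depend on $A$ or on the time $T$ introduced in Step 3.

\subsection{Step 1: the initial data}
Let $r_c=0$ if $|b|<1$ and $r_c=10$ if $|b|=1$, and put $y=|r-r_c|$. Fix an even $\varphi\in C_c^\infty(-1,1)$ with $0\le\varphi\le1$ and $\varphi(0)=1$. Fix a smooth function $f_*(r)$, equal to a constant $\lambda$ for $r\le20$ and to $-\alpha/2$ for $r\geq21$. The constant $\lambda$ is chosen in Step 3 and depends only on $\alpha,\beta$. We take
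$$m(0)=f:=f_*(r)+A\,\varphi\big(A^{1/4}(r-r_c)\big),\qquad d(0)=s(0)=0 .$$
Thus $\tau_0=-b^{-1}(f+\alpha/2)\Id\in C_c^\infty$.

Fix a smooth $\chi_0(r)$, equal to $1$ for $r\le20$ and to $0$ for $r\geq21$. We take
$$\gamma_0=\chi_0(r)\,r^2S(r),\qquad S(r)=\sum_{j\geq j_0}\varepsilon_j\cos(2^jr),\qquad v_0=-r\int_r^\infty\gamma_0\,\frac{dr'}{r'} .$$
Here $\varepsilon_j=2^{-jn_j}$, where the integers $n_j\geq1$ tend to infinity and are chosen in Step 2. The function $S$ is smooth and even, so $u_0=v_0e_\theta\in C_c^\infty(\R^2)$. We take $j_0\geq2$ so large that $|\gamma_0|\le1/2$ and $\|u_0\|_{H^k}$ is as small as required. The velocity $u_0$ does not depend on $A$.

\subsection{Step 2: the short wave estimate}
In this step, function spaces and Fourier transforms refer to the variable $r\in\R$. We write $Z^\pm$ for the positive and negative parts of $Z$.

\begin{lemm}\label{lemwave}
The sequence $(n_j)$ can be chosen so that the following holds for all large $A$. Let $t_1<\min(T^*,1)$, $X\geq A$, $2/X\le r_0\le15$ and $I=(r_0-1/X,r_0+1/X)$. Assume that
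\begin{equation}\label{hypX}
\|(m,d,s)\|_{L^2(0,t_1;H^1(I))}+\|\gamma\|_{L^\infty(0,t_1;H^{-1}(I))}\le X .
\end{equation}
Then the numbers $B^\pm=\int_0^{t_1}Z^\pm(t,r_0)\,dt$ satisfy
\begin{equation}\label{wave}
B^+\lesssim\log X\,\big(\log X+B^-\big).
\end{equation}
\end{lemm}

\begin{proof}
Set $Z_0(t)=Z(t,r_0)$, $Y=Xe^{B^-}$ and $\rho=X^{-2}$. By a \emph{cutoff} we mean a function $\zeta(r)=\zeta_*((r-r_0)/\rho)$ with $\zeta_*\in C_c^\infty(-1,1)$. Given $\zeta$, we denote by $\tilde\zeta$ a cutoff equal to $1$ on its support.

We write $F\preceq G$ if $F\le Y^pG$. The exponent $p$ may depend on the index $n$ below and on the profiles $\zeta_*$, but \emph{not on the sequence $(\varepsilon_j)$}.

\smallskip
\emph{(a) Weighted norms.} For integers $n\geq0$ and for $e\in\{-1,0,1\}$, let
$$\eta(t)=\exp\Big(-\int_t^{t_1}Z_0^+\Big),\qquad\Pi_n(t,\xi)=\frac1{\jap\xi^{-n/4}+\eta(t)},\qquad\|g\|_{e,n}=\|\jap\xi^e\,\Pi_n\,\hat g\|_{L^2}.$$
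The weight $\Pi_n$ increases with $|\xi|$ and satisfies $\Pi_n(t,3\xi)\le3^{n/4}\Pi_n(t,\xi)$. Moreover,
\begin{equation}\label{Pi}
\tfrac12\le\Pi_n\le\jap\xi^{n/4},\quad\Pi_n\le\jap\xi^{1/4}\Pi_{n-1},\quad\Pi_n(t_1,\cdot)\le1,\quad-Z_0^+\le\partial_t\log\Pi_n\le0 .
\end{equation}
By Peetre's inequality, multiplication by $r^{-i}$ times a derivative of a cutoff has norm $\preceq1$ for each $\|\cdot\|_{e,n}$.

For $n\geq1$ we have the product estimate
\begin{equation}\label{prod}
\|Fg\|_{-1,n}\le C_n\big(\|\hat F\|_{L^1}\|g\|_{-1,n}+\|F\|_{1,n-1}\|g\|_{H^{-1}}\big).
\end{equation}
To see this, split the convolution $\int\hat F(\xi-\xi')\hat g(\xi')\,d\xi'$ in two. Where $|\xi-\xi'|\le|\xi'|/2$, the weights at $\xi$ and $\xi'$ are comparable, and Young's inequality gives the first term. Elsewhere $|\xi|,|\xi'|\le3|\xi-\xi'|$, so that
$$\jap\xi^{-1}\Pi_n(\xi)\le C_n\jap\xi^{-3/4}\,\jap{\xi-\xi'}\Pi_{n-1}(\xi-\xi')\,\jap{\xi'}^{-1}.$$
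Since $\jap\xi^{-3/4}\in L^2$, the Cauchy--Schwarz inequality gives the second term.

\smallskip
\emph{(b) Induction.} Let $U=(m,d,s)$. We claim that for every $n$ and every cutoff $\zeta$,
\begin{equation}\label{claim}
\sup_{[0,t_1]}\big(\|\zeta\gamma\|_{-1,n}+\|\zeta U\|_{0,n}\big)+\Big(\int_0^{t_1}\|\zeta U\|_{1,n}^2\,dt\Big)^{1/2}\preceq1 .
\end{equation}
Put $\mathcal F=(\partial_t-\partial_r^2)(\zeta U)$. Since $\partial_t\Pi_n\le0$, the energy estimate for the heat equation bounds the terms of \eqref{claim} that involve $U$ by
\begin{equation}\label{par}
C\|\zeta f\|_{H^{n/4}}+C\Big(\int_0^{t_1}\|\mathcal F\|_{-1,n}^2\,dt\Big)^{1/2}.
\end{equation}
The first term is $\preceq1$ because $A\le X$. By \eqref{sys}, $\mathcal F$ is a sum of products of $\zeta\gamma$ with components of $\tilde\zeta U$, of linear terms with at most one derivative of $\tilde\zeta U$, and of a multiple of $\zeta$. The case $n=0$ therefore follows from \eqref{hypX} and the product rule $H^1\cdot H^{-1}\subset H^{-1}$.

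Assume that \eqref{claim} holds at rank $n-1$ for all cutoffs. Let $g=\zeta w$ and $F=\tilde\zeta(Z-Z_0)$. By \eqref{eqw},
$$\partial_tg=Z_0g+Fg-(\tilde\zeta Z+\beta)\,\zeta s .$$
We have $\|\hat F\|_{L^1}\lesssim\|F\|_{L^2}^{1/2}\|\partial_rF\|_{L^2}^{1/2}\lesssim\rho^{1/2}\|Z\|_{H^1(I)}$. Hence $\int_0^{t_1}\|\hat F\|_{L^1}\,dt\lesssim1$.

By the induction hypothesis, $\|F\|_{1,n-1}$ and $\|\tilde\zeta Z\|_{1,n-1}$ are $\preceq1$ in $L^2_t$. Likewise $\|g\|_{H^{-1}}$ and $\|\zeta s\|_{-1,n}\le\|\zeta s\|_{0,n-1}$ are $\preceq1$ in $L^\infty_t$. Using \eqref{prod} and the last property in \eqref{Pi}, we obtain
$$\frac d{dt}\|g\|_{-1,n}\geq-\big(Z_0^-+C_n\|\hat F\|_{L^1}\big)\|g\|_{-1,n}-\mathcal R(t),\qquad\int_0^{t_1}\mathcal R\,dt\preceq1 .$$
At the final time, $\|g(t_1)\|_{-1,n}\le\|g(t_1)\|_{H^{-1}}\preceq1$. We apply Gronwall's lemma \emph{backward} from $t_1$. Since $e^{B^-}\le Y$, this gives $\sup_t\|g\|_{-1,n}\preceq1$, and hence $\sup_t\|\zeta\gamma\|_{-1,n}\preceq1$.

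Now \eqref{prod} and the induction hypothesis bound the products in $\mathcal F$. The linear terms are bounded using $\|\tilde\zeta U\|_{0,n}\le\|\tilde\zeta U\|_{1,n-1}$. So \eqref{par} is $\preceq1$, and \eqref{claim} is proved.

\smallskip
\emph{(c) Reading \eqref{claim} at $t=0$.} Take $\zeta_*\geq0$ with integral $1$. We use \eqref{claim} at rank $4n$ and multiply by $\tilde\zeta r^{-2}$. Since $\eta(0)=e^{-B^+}$, we get
$$\|\widehat{\zeta S}\|_{L^2(2^j-1,\,2^j+1)}\preceq2^j\big(2^{-nj}+e^{-B^+}\big).$$
We have $|\hat\zeta(\xi)|\geq\rho/2$ for $|\xi|\le1$, and $|\hat\zeta(\xi)|\preceq|\xi|^{-n}$ for $|\xi|\geq1$. On the interval above, the frequency $2^j$ of $S$ thus contributes at least $\rho\varepsilon_j/4$ in modulus. All the other frequencies together contribute $\preceq2^{-nj}$, because $\sum\varepsilon_i\le1$. Consequently there are numbers $p_n\geq n$, independent of $(\varepsilon_j)$, such that
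\begin{equation}\label{star}
\varepsilon_j\le Y^{p_n}\,2^j\big(2^{-nj}+e^{-B^+}\big)\qquad\text{for all }n\geq1,\ j\geq j_0 .
\end{equation}

We now choose $n_j\to\infty$ so slowly that $p_{n_j+3}\le\sqrt{\log j}$ for all large $j$. Let $\Lambda=\log_2Y$, which is large with $A$. We apply \eqref{star} with $j=\lceil2\Lambda\sqrt{\log\Lambda}\,\rceil$ and $n=n_j+3$. Then $Y^{p_n}\le2^j$, so
$$2^{-jn_j}\le2^{-j}\,2^{-jn_j}+2^{2j}e^{-B^+}.$$
It follows that $B^+\lesssim j(n_j+3)\lesssim\Lambda\log\Lambda$. Finally $\Lambda\approx\log X+B^-$, and $B^-\lesssim X^2$ by \eqref{hypX}. Hence $\log\Lambda\lesssim\log X$, and \eqref{wave} follows.
\end{proof}

\subsection{Step 3: the bootstrap assumption}
Let $0<T<\min(T^*,T_0)$, where $T_0<1$ is a small constant. We assume that
\begin{equation}\label{boot}
|m-f|,\ |d|,\ |s|,\ |w|\le1\qquad\text{on }[0,T]\times\{y\geq3\}.
\end{equation}

\begin{lemm}\label{lemcone}
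If $\lambda$ is large enough, then \eqref{boot} implies that on $[0,T]\times\{y\le5\}$,
\begin{equation}\label{super}
h\geq1,\qquad\partial_th-\Delta h+C_1h\geq3b^2\D/r^2 .
\end{equation}
\end{lemm}

\begin{proof}
We have $h\geq\lambda-3$ at $t=0$ and on $\{3\le y\le5\}$. As long as $h\geq1$,
$$|\kappa|\frac mh\le|\kappa|+\frac{|\kappa b||z|}h\le|\kappa|+\frac{\kappa^2r^2}4+\frac{b^2\D}{r^2}.$$
So \eqref{eqh} gives $\partial_th-\Delta h+\beta h\geq3b^2\D/r^2-C$, with $C$ depending only on $\kappa$. By the maximum principle, $h\geq e^{-\beta}(\lambda-3)-C$, which is at least $2$ for large $\lambda$. We conclude by continuity in time, with $C_1=\beta+C$.
\end{proof}

The next two steps prove the following statement.

\begin{prop}\label{propmain}
If $T_0$ is small and $A$ is large, then \eqref{boot} implies that $T\le A^{-1/2}$ and that $m,d,s,w$ are $O(1)$ on $[0,T]\times\{2\le y\le3\}$.
\end{prop}

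\subsection{Step 4: proof of Proposition \ref{propmain} for $0<|b|<1$}
Here $y=r$. Let $L^2=8+10C_0$, with $C_0$ as in \eqref{subW} for $c_0=1$, and assume that $8L\sqrt{T_0}\le1$. For $0<\delta\le T$ set
$$\M(\delta)=\frac1\delta\int_0^{T-\delta}\!\!\int_{B(4L\sqrt\delta)}m\,dx\,dt .$$

\begin{lemm}\label{lemM}
We have $\M(\delta)\lesssim\log^4(A/\delta)$.
\end{lemm}

\begin{proof}
Let $X_0=A+\delta^{-1}+\M(\delta/4)$ and $\ell=\log X_0$. Consider the annulus $\mathcal A=\{X_0^{-2}<r<X_0^{-1}\}$.

Let $r_0$ be the radius of a point of $\mathcal A$. We sum \eqref{local}, with $R=r_0$, over time intervals of length $r_0^2$. This bounds $(m,d,s)$ in $L^2(0,T-\delta/4;H^1(r_0/2,2r_0))$ by a power of $X_0$. Since $\partial_t\gamma=-\Delta_2s$, we obtain \eqref{hypX} with $X=X_0^C$, for every $t_1\le T-\delta/4$.

Put $G_1=\int_0^th\,dt'$ and $G_2=\int_0^t\D\,dt'$. By \eqref{alg}, $Z^-\le\D/2$ and $h\le2Z^++\D$. So Lemma \ref{lemwave} gives
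\begin{equation}\label{G12}
G_2\geq c\,G_1/\ell-\ell\qquad\text{on }[0,T-\delta/4]\times\mathcal A .
\end{equation}
On the other hand, integrating \eqref{super} in time gives
\begin{equation}\label{eqG}
\partial_tG_1-\Delta G_1+C_1G_1\geq3b^2G_2/r^2\qquad\text{on }[0,T]\times B(5).
\end{equation}

The function $\phi=\sin\big(\pi\log(X_0^2r)/\ell\big)$ is positive in $\mathcal A$, vanishes on $\partial\mathcal A$, and solves $-\Delta\phi=\pi^2\ell^{-2}r^{-2}\phi$. Let $g(t)=\int_{\mathcal A}G_1\phi\,dx$. We test \eqref{eqG} against $\phi$. The boundary terms have the good sign because $G_1\geq0$. By \eqref{G12}, for $t\le T-\delta/4$ and $A$ large,
$$g'\geq\int_{\mathcal A}\Big(\frac{3b^2c}\ell-\frac{\pi^2}{\ell^2}-C_1r^2\Big)\frac{G_1\phi}{r^2}\,dx-C\ell^2\geq\frac{c'X_0^2}\ell\,g-C\ell^2 .$$
Since $g(T-\delta/4)\le X_0$ and $\delta X_0\geq1$, we deduce that
$$g(T-\delta/2)\lesssim\ell^3X_0^{-2}+e^{-c'X_0/(4\ell)}X_0\lesssim\ell^3X_0^{-2}.$$
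As $\int_{\mathcal A}\phi\,dx\gtrsim X_0^{-2}/\ell$, there is a point $x\in\mathcal A$ with $G_1(T-\delta/2,x)\lesssim\ell^4$.

We apply \eqref{lower} to \eqref{eqG} at this point, with $t_0=T-\delta$ and $R=4L\sqrt\delta$. The function $G_2$ increases in time, and $r^{-2}\gtrsim\delta^{-1}$ on $B(R)$. Together with \eqref{alg}, this gives
$$\M(\delta)\lesssim\frac1\delta\int_{B(R)}(G_1+G_2)(T-\delta)\,dx\lesssim G_1(T-\delta/2,x)\lesssim\log^4\big(A+\delta^{-1}+\M(\delta/4)\big).$$
The number $N=\sup_\delta\delta\M(\delta)/A$ is finite, because the solution is smooth on $[0,T]$. The last inequality implies $N\lesssim\log^4(2+N)$. Hence $N\lesssim1$, and the lemma follows.
\end{proof}

Applying \eqref{lower} to $h$, with $t_0=0$ and $T/4<t<T/2$, we get $\M(T/2)\gtrsim\int_{B(\sqrt T)}f\,dx$. If $T>A^{-1/2}$, this integral is $\gtrsim A^{1/2}$, while Lemma \ref{lemM} bounds it by $C\log^4A$. Hence $T\le A^{-1/2}$ for large $A$.

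It remains to bound the solution away from the origin. Consider the region
$$\mathcal O=\{0\le t<T,\ L\sqrt{T-t}\le r\le3\}.$$
On its inner boundary, put $\delta=T-t$, so that $A\le\delta^{-2}$. There \eqref{local} and Lemma \ref{lemM} give
$$|W|\lesssim\delta^{-1}\M(\delta)+A\lesssim\delta^{-2}\approx r^{-4}.$$
We also have $|W|\lesssim r^{-4}$ at $t=0$, by the choice of $f$, and at $r=3$, by \eqref{boot}.

The function $\psi=(r^2+L^2(T-t))^{-2}$ is comparable to $r^{-4}$ in $\mathcal O$, where it satisfies
$$\partial_t\psi-\Delta\psi\geq(2L^2-16)\psi^{3/2}\geq(L^2-8)r^{-2}\psi\geq C_0(1+r^{-2})\psi .$$
By \eqref{subW} and the maximum principle, $|W|\lesssim r^{-4}$ in $\mathcal O$. So $m,d,s$ are $O(1)$ for $2\le r\le3$, and so is $w$, by \eqref{eqw}. \qed

\subsection{Step 5: proof of Proposition \ref{propmain} for $|b|=1$}
Here $y=|r-10|$. Sobolev norms refer to the variable $r$. Fix $\chi\in C_c^\infty(5,15)$ with $0\le\chi\le1$ and $\chi=1$ on $[6,14]$.

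On $\{3\le y\le5\}$, which contains the supports of $\chi'$ and $\chi-\chi^2$, the functions $m,d,s,\gamma$ are $O(1)$ by \eqref{boot}. So is $v$. Indeed $\partial_r(v/r)=\gamma/r$ is bounded there, and on each of the two intervals a smooth average of $v/r$ has bounded time derivative by \eqref{sys}.

Set
$$M(t)=A^{3/4}+\int_0^t\!\!\int\chi m\,dx\,dt' .$$
By Lemmas \ref{lemh} and \ref{lemcone}, $0<Z<2m$ on $\{y\le5\}$. Equation \eqref{eqZ} reads
$$\partial_tZ-\Delta Z+(4/r^2+\beta)Z=4m/r^2-\kappa .$$
We integrate it against $\chi$. Since $\int\chi f\,dx\approx A^{3/4}$, we find for large $A$ that
\begin{equation}\label{ZM}
\int\chi Z(t)\,dx\approx M(t),\qquad0\le t\le T .
\end{equation}

\begin{lemm}\label{lempoly}
For $t_1\le T$ and $7\le r_0\le13$, the bound \eqref{hypX} holds with $X=M(t_1)^C$.
\end{lemm}

\begin{proof}
Time norms are taken on $(0,t_1)$. Let $M=M(t_1)$, so that $A\le M^2$, and let
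$$M_*=M^2+\sup_{t\le t_1}\int\chi m\,dx .$$
By \eqref{sys} and \eqref{eqv},
$$\partial_t(m-v^2/2)=\Delta m-\beta m-\kappa+r^{-1}\partial_r(rvs).$$
Hence $\int\chi(m-v^2/2)\,dx=O(M)$. Also $1+\|v\|_{L^2(5,15)}\approx1+\|\chi\gamma\|_{H^{-1}}$, because $\partial_r(\chi v/r)=\chi\gamma/r+O(1)$. Therefore
\begin{equation}\label{en}
\|\chi\gamma\|_{L^2_tH^{-1}}^2\lesssim M,\qquad M_*\lesssim M^2+\|\chi\gamma\|_{L^\infty_tH^{-1}}^2 .
\end{equation}

Write $\tilde g=\chi\sqrt r\,g$ for any function $g$. Then
\begin{equation}\label{1d}
(\partial_t-\partial_r^2)(\tilde Z,\tilde s,\tilde m)=\chi\gamma\,(0,\tilde Z,\tilde s)+O(\chi m)+O(1)+\partial_rO(1).
\end{equation}
The one-dimensional heat semigroup maps $L^1$ to $H^1$ with norm $\lesssim t^{-3/4}$, and $t^{-3/4}\in L^{6/5}(0,1)$. By Young's inequality in time,
$$\|\tilde Z\|_{L^2_tH^1}\lesssim A+\|\chi m\|_{L^{3/2}_tL^1}\lesssim M^2M_*^{1/3}.$$
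Next we estimate $\tilde s$ in $H^{-1}$ from \eqref{1d}, and $\chi w$ in $H^{-1}$ from $\partial_tw=Z\gamma-\beta s$. Since $L^1\subset H^{-1}$, this gives
$$\|\chi\gamma\|_{L^\infty_tH^{-1}}\lesssim M+\|\tilde Z\|_{L^2_tH^1}\|\chi\gamma\|_{L^2_tH^{-1}}\lesssim M^3M_*^{1/3}.$$
By \eqref{en}, $M_*\lesssim M^6M_*^{2/3}$, that is, $M_*\lesssim M^{18}$.

So $\chi\gamma$ is bounded in $L^\infty_tH^{-1}$, and $\tilde Z$ in $L^2_tH^1$, by powers of $M$. The source term for $\tilde s$ in \eqref{1d} is then bounded in $L^2_tH^{-1}$, so $\tilde s$ is bounded in $L^2_tH^1$. The same argument now applies to $\tilde m$. Finally $d=m-Z$.
\end{proof}

Since $B^-=0$, Lemma \ref{lemwave} gives $\int_0^{t}Z(t',r_0)\,dt'\lesssim\log^2M(t)$ for $7\le r_0\le13$. We integrate in $r_0$ and use \eqref{boot} and \eqref{ZM}. As $M$ is increasing, we obtain
$$\delta M(T-\delta)\lesssim\log^2M(T-\delta/2),\qquad0<\delta\le T .$$
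The finite number $N=\sup_\delta\delta^2M(T-\delta)$ therefore satisfies $N\lesssim\log^2(2+N)$. Hence $N\lesssim1$, and
\begin{equation}\label{Mbound}
M(T-\delta)\lesssim\delta^{-1}\log^2(2/\delta).
\end{equation}
Taking $\delta=T$ gives $A^{3/4}\lesssim T^{-1}\log^2(2/T)$. So $T\le A^{-1/2}$ for large $A$.

It remains to show that large values do not reach $\{y\geq2\}$. Let
$$\delta_n=2^{-n}T,\qquad t_n=T-\delta_n,\qquad V(t)=\sup_{y\le3}Z(t,\cdot).$$
We apply Duhamel's formula to $\tilde Z$ from time $t_n$, using that the heat semigroup maps $L^1$ to $L^\infty$ with norm $\lesssim t^{-1/2}$. By \eqref{ZM} and \eqref{Mbound},
$$\int_{t_n}^{t_{n+1}}V\,dt\lesssim\delta_n^{1/2}M(t_{n+1})\lesssim\delta_n^{-2/3},\qquad\text{hence}\qquad\int_0^{t_{n+1}}V\,dt\lesssim\delta_n^{-2/3}.$$
Set $P_1=\max(|s|,|w|)$ and $P_2=\max(|m-\lambda|,|d|)$. On $\{y\le3\}$, by \eqref{sys},
\begin{equation}\label{P12}
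\begin{aligned}
|(\partial_t-\Delta)s|,\ |\partial_tw|&\le(2Z+C)P_1,\\
|(\partial_t-\Delta)m|,\ |(\partial_t-\Delta)d|&\le2P_1^2+CP_2+C .
\end{aligned}
\end{equation}
We apply the maximum principle first to $P_1$ and then to $P_2$. Using \eqref{boot} and $A\le\delta_n^{-2}$, we get
\begin{equation}\label{crude}
P_1,P_2\le\exp(C_2\delta_n^{-2/3})\qquad\text{on }[0,t_{n+1}]\times\{y\le3\}.
\end{equation}

We now construct increasing sequences $y_n\le2$ and $q_n\le3$ such that $P_1,P_2\le q_n$ at time $t_n$ for $y_n\le y\le3$. This holds for $n=0$ with $y_0=1$ and $q_0=2$. Given $y_n$ and $q_n$, define on $[t_n,t_{n+1}]\times\{y_n\le y\le3\}$
\begin{gather*}
q(t)=q_n+C_3(t-t_n),\qquad\Psi=\exp\big(\Theta(t)-\delta_n^{-3/4}(y-y_n)\big),\\
\Theta(t)=C_2\delta_n^{-2/3}+C_3\int_{t_n}^t\big(V+\delta_n^{-3/2}\big)\,dt' .
\end{gather*}
We claim that, if $C_3$ is large and as long as $q\le3$,
\begin{equation}\label{barrier}
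P_1<q+\Psi,\qquad P_2<q+\Psi^2 .
\end{equation}
These inequalities hold at $t=t_n$. They hold at $y=3$ by \eqref{boot}, and at $y=y_n$ by \eqref{crude}.

Consider a first point where one of them becomes an equality. There $Z\le\min(V,C+2\Psi^2)$, and $\min(V,\Psi^2)\le(V+1)\Psi$. So the right-hand sides of \eqref{P12} are at most $C+C(V+1)\Psi$ and $C+C\Psi^2$ respectively. On the other hand, $0\le\Delta\Psi\le2\delta_n^{-3/2}\Psi$ and $\Delta\Psi^2\le5\delta_n^{-3/2}\Psi^2$. For large $C_3$, the quantities $(\partial_t-\Delta)(q+\Psi)$, $\partial_t(q+\Psi)$ and $(\partial_t-\Delta)(q+\Psi^2)$ therefore exceed these right-hand sides strictly. This is impossible at a first contact point, and \eqref{barrier} is proved.

Now put
$$y_{n+1}=y_n+\delta_n^{3/4}\big(\Theta(t_{n+1})+\log(1/\delta_n)\big),\qquad q_{n+1}=q_n+(C_3+1)\delta_n .$$
For $y\geq y_{n+1}$ we have $\Psi\le\delta_n$. So \eqref{barrier} gives $P_1,P_2\le q_{n+1}$ on $[t_n,t_{n+1}]\times\{y_{n+1}\le y\le3\}$. Since $\Theta(t_{n+1})\lesssim\delta_n^{-2/3}$, we have $y_{n+1}-y_n\lesssim\delta_n^{1/12}$. The total increments of $y_n$ and $q_n$ are thus $O(T^{1/12})$, and for small $T_0$ the bounds $y_n\le2$ and $q_n\le3$ persist. Hence $P_1,P_2\le3$ on $[0,T]\times\{2\le y\le3\}$. \qed

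\subsection{Step 6: conclusion}
Assume \eqref{boot}. By Proposition \ref{propmain}, $\tau$ and $\gamma$ are $O(1)$ on $[0,T]\times\{y\geq2\}$. In this region $\tau_0$ does not depend on $A$.

Let $\chi_1$ be smooth, equal to $0$ for $y\le2$ and to $1$ for $y\geq3$. By \eqref{heat}, $\chi_1(\tau-\tau_0)$ solves the heat equation with zero data and source $O(1)+\operatorname{div}O(1)$. Hence $|\tau-\tau_0|\lesssim\sqrt T$ for $y\geq3$. In the same region, $|w|\le1/2+CT$ by \eqref{eqw}. For small $T_0$, \eqref{boot} therefore holds with $3/4$ in place of $1$.

Since \eqref{boot} is true for short times, by continuity it holds for every $T<\min(T^*,T_0)$. By Proposition \ref{propmain}, every such $T$ is at most $A^{-1/2}$. Taking $A^{-1/2}<T_0$, we conclude that $T^*\le A^{-1/2}$, which is as small as we wish. Lemma \ref{lemcont} shows that $\|\tau\|_{L^\infty}$ is unbounded. \qed

\section{Proof of Theorem \ref{th2}}\label{sec2}

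In this section $\sigma=1$. We suppose that $T^*<\infty$ and show that $\|\gamma\|_{L^2}$ stays bounded, which contradicts Lemma \ref{lemcont}. Constants may depend on the data and on $T^*$. From \eqref{heat}, \eqref{eqv} and \eqref{sys}, we have
\begin{gather}
\label{L2tau}\frac12\frac d{dt}\|\tau\|_{L^2}^2+\|\nabla\tau\|_{L^2}^2+\beta\|\tau\|_{L^2}^2=\int\gamma s\,(4m-\alpha)\,dx,\qquad\frac12\frac d{dt}\|u\|_{L^2}^2=-\int\gamma s\,dx,\\
\label{eqw2}\partial_tw=-Zw+(\beta-Z)s .
\end{gather}

If $b=0$, then $m=\alpha/2$, and \eqref{L2tau} gives $\tau\in L^\infty_tL^2\cap L^2_tH^1$. Moreover,
$$\|d\|_{L^\infty}^2\lesssim\|d/r\|_{L^2}\|\partial_rd\|_{L^2}\lesssim\|\nabla\tau\|_{L^2}^2 .$$
So $Z\in L^1_tL^\infty$, and \eqref{eqw2} bounds $w$, hence $\gamma$, in $L^2$. From now on $b\ne0$.

\subsection{Step 1: a scale-invariant dissipation}
Let $m_\infty=\alpha/2$. The eigenvalues of $\frac\alpha2\Id+b\tau$ are $m\pm|b||z|$. So $h$ is initially positive, and it tends to $m_\infty$ at infinity. By \eqref{eqh} and $m\geq h$,
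\begin{equation}\label{eqh2}
\partial_th-\Delta h+\beta(h-m_\infty)\geq4b^2\D/r^2 .
\end{equation}
By the maximum principle, $h\geq c_0>0$ on $[0,T^*)\times\R^2$.

\begin{lemm}\label{lemmor}
The function $F(t)=\int r^{-2}\D\,dx$ belongs to $L^1(0,T^*)$. For some constant $m_1>0$, the function $(m-m_1)^+$ belongs to $L^\infty_tL^1$. Moreover,
\begin{equation}\label{ms}
\|ms\|_{L^2}\lesssim\|\tau\|_{L^2}+F^{1/2}\|\nabla\tau\|_{L^2}.
\end{equation}
\end{lemm}

\begin{proof}
Let
$$\Phi(h)=\tfrac12\big(h+m_\infty+m_\infty\log(h/m_\infty)\big).$$
This function is concave and satisfies $\Phi'\geq1/2$, $\Phi(h)\le h$ and $(\Phi'(h)-1)(h-m_\infty)\le0$. By \eqref{sys}, \eqref{eqh2} and $m\geq h$,
$$(\partial_t-\Delta)\big(m-\Phi(h)\big)\le b^2\gamma s-2b^2\D/r^2 .$$
The quantity $m-\Phi(h)$ vanishes to second order at $\tau=0$, so it is integrable. With \eqref{L2tau} we get
$$\frac d{dt}\Big(\frac{b^2}2\|u\|_{L^2}^2+\int\big(m-\Phi(h)\big)\,dx\Big)+2b^2F\le0 .$$
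Since $m-\Phi(h)\geq m-\Phi(m)\geq\max(0,m/4-C)$, the first two assertions follow.

Let $g=(m-m_1)^+$. As $g$ is radial,
$$rg^{3/2}\lesssim\int g^{1/2}|\nabla g|\,dx\lesssim\|\nabla\tau\|_{L^2}.$$
Where $m\le2m_1$, we have $m^2s^2\lesssim|\tau|^2$. Elsewhere $m\le2g$, and $m^2s^2\le m^3\D\lesssim(r^2g^3)\,r^{-2}\D$. This proves \eqref{ms}.
\end{proof}

\subsection{Step 2: short waves are not amplified}

\begin{lemm}\label{lemZ}
For all $R>0$ and $0\le t_1<t_2<T^*$, we have $\int_{t_1}^{t_2}Z(t,R)\,dt\geq-C$.
\end{lemm}

\begin{proof}
If $|b|=1$, then $Z>0$. Let $|b|<1$. By Lemma \ref{lemmor}, the integral of $m$ over any disc of radius $4$ is bounded. So \eqref{subW} and the local estimate for subsolutions bound $W$ for $r\geq1$. We may thus assume $R<1$. Set
$$P=R^{-2}\int_{t_1}^{t_2}\!\!\int_{B(4R)}m\,dx\,dt .$$
Moving $t_1$ or $t_2$ by $O(R^2)$ changes $P$ by $O(1)$. Also, by Lemma \ref{lemmor},
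\begin{equation}\label{DR}
R^{-2}\int_0^{T^*}\!\!\int_{B(4R)}\D\,dx\,dt\lesssim1 .
\end{equation}

By \eqref{eqh2} and \eqref{lower}, $h(t,R)\gtrsim R^{-2}\int_{B(4R)}h(t-R^2)\,dx$ for $t\geq R^2$. Together with \eqref{alg} and \eqref{DR}, this yields
$$\int_{t_1}^{t_2}h(t,R)\,dt\geq cP-C .$$

Since $d$ is radial, one-dimensional interpolation gives, for every $\theta>0$,
$$|d(t,R)|\le\theta\|\nabla d\|_{L^2(\mathcal A_R)}+C_\theta R^{-2}\|d\|_{L^1(\mathcal A_R)}.$$
We apply the Cauchy--Schwarz inequality and \eqref{local} on time intervals of length $R^2$, and sum. This gives $\int_{t_1}^{t_2}\|\nabla d\|_{L^2(\mathcal A_R)}\,dt\lesssim P+1$. From $|d|\le(m\D)^{1/2}$ and \eqref{DR}, we get $R^{-2}\int_{t_1}^{t_2}\|d\|_{L^1(\mathcal A_R)}\,dt\lesssim P^{1/2}$.

As $Z\geq h-|d|$, we arrive at
$$\int_{t_1}^{t_2}Z(t,R)\,dt\geq cP-C\theta(P+1)-C_\theta P^{1/2}-C .$$
For small $\theta$, the right-hand side is bounded below independently of $P$.
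\end{proof}

\subsection{Step 3: the $L^2$ estimate of the shear}
Let
$$\mathcal Y(t)=1+\sup_{[0,t]}\|\tau\|_{L^2}^2+\int_0^t\|\nabla\tau\|_{L^2}^2\,dt' .$$
We solve \eqref{eqw2} at each radius. By Lemma \ref{lemZ}, the integrating factor is bounded, and $|\beta-Z|\lesssim m$. Hence, by \eqref{ms} and $F\in L^1$,
$$\|\gamma(t)\|_{L^2}\lesssim1+\|s(t)\|_{L^2}+\int_0^t\|ms\|_{L^2}\,dt'\lesssim\mathcal Y(t)^{1/2}.$$
The right-hand side of the first identity in \eqref{L2tau} is therefore at most
$$C\|\gamma\|_{L^2}\|ms\|_{L^2}\le\tfrac12\|\nabla\tau\|_{L^2}^2+C(1+F)\,\mathcal Y .$$
It follows that $\mathcal Y(t)\lesssim1+\int_0^t(1+F)\mathcal Y\,dt'$. By Gronwall's lemma, $\mathcal Y$ is bounded on $[0,T^*)$, and so is $\|\gamma\|_{L^2}$. This contradicts Lemma \ref{lemcont}. \qed

\end{document}
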